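\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathop{\mathbf E}}

\begin{document}

\title[Exceptional Hodge characters]{On exceptional Hodge characters \\ of Fermat varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Hodge classes on a Fermat variety are indexed by tuples of rational numbers called Hodge characters.  For surfaces, all but finitely many of them belong to a finite list of linear families.  We prove this in every dimension $n$, and we bound the level of the exceptional characters by $\exp(O(n\log n))$.  It follows that the rank of the group of Hodge classes is a quasi-polynomial in the degree, whose first two terms we compute.
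\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\Q/\Z$.  Define $\psi:\R/\Z\to\R$ by $\psi(0)=0$ and $\psi(x)=x-\frac12$ for $0<x<1$.  We call $\alpha=(a_1,\dots,a_N)\in\T^N$ a {\it Hodge character\/} of length $N$ if
\begin{equation}\label{hodge}
\sum_{i=1}^N\psi(ta_i)=0\quad\text{for all $t\in\widehat{\Z}^\times$.}
\end{equation}
The {\it level\/} of $\alpha$ is its order in $\T^N$.

Let $n$ be a positive even integer, put $N=n+2$, and let $X^n_m\subseteq{\mathbb P}^{n+1}_\C$ be the Fermat variety $x_1^m+\cdots+x_N^m=0$.  Its primitive middle cohomology is a direct sum of lines $V(\alpha)$, one for each $\alpha\in\T^N$ with nonzero entries such that $m\alpha=0$ and $\sum_i a_i=0$.  The complex span of the primitive Hodge classes is the sum of those $V(\alpha)$ for which (\ref{hodge}) holds (Shioda \cite{S1}).  Thus the rank $r_n(m)$ of the group of primitive Hodge classes is the number of Hodge characters of length $N$ with nonzero entries and level dividing $m$.

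The identities
\begin{equation}\label{dist}
\psi(x)+\psi(-x)=0,\qquad \sum_{Dw=x}\psi(w)=\psi(x)\quad(D\geq1)
\end{equation}
produce Hodge characters that depend on parameters.  For $n=2$ they give, up to permutation, the {\it decomposable\/} characters $(x,-x,y,-y)$ and the {\it standard\/} characters
\begin{equation}\label{standard}
\textstyle (x,x+\frac12,-2x,\frac12),\quad (x,x+\frac12,2x+\frac12,-4x),\quad (x,x+\frac13,x+\frac23,-3x).
\end{equation}
Aoki \cite[Theorem C]{A}, confirming a conjecture of Shioda \cite{S2} (see also \cite{AS}), proved that all other Hodge characters of length $4$ with nonzero entries have level at most $180$.  These are called exceptional.

We extend this notion to all lengths.  A nonempty tuple $(a_i)_{i\in I}$ is {\it movable\/} if there are nonzero integers $d_i$ such that $(a_i+d_iy)_{i\in I}$ is a Hodge character for every $y\in\T$.  A Hodge character is {\it exceptional\/} if none of its subtuples, itself included, is movable.  Deleting a movable subtuple preserves (\ref{hodge}), so every Hodge character splits into movable tuples and a possibly empty exceptional one.  Our main result is the following.

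\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ such that the following statements hold for every $N\geq1$, with $B=(CN)^{5N}$. \\
{\bf (a)} Every exceptional Hodge character of length $N$ has level at most $B$. \\
{\bf (b)} The set of all Hodge characters of length $N$ is a finite union of families
\begin{equation}\label{family}
\{\gamma+y_1{\bf d}_1+\cdots+y_s{\bf d}_s\mid y_1,\dots,y_s\in\T\},
\end{equation}
where $s\geq0$, the level of $\gamma\in\T^N$ is at most $B$, and the vectors ${\bf d}_1,\dots,{\bf d}_s\in\Z^N$ have disjoint supports and entries of absolute value at most $B$.
\end{theorem}

Movable tuples are always consequences of (\ref{dist}) (Corollary~\ref{std}).  So in a fixed dimension, only finitely many characters need any other explanation.  The bound in (a) cannot be made subexponential, since for every even $N\geq4$ there is an exceptional character of level $2^N-2$ (Proposition~\ref{lower}).  We do not determine the exact growth between these two bounds.

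\begin{theorem}\label{rank}
Let $n$ be a positive even integer and put $N=n+2$, $h=N/2$.  There are polynomials $P_q\in\Z[X]$, $1\leq q\leq B$, depending only on $n$, such that
\[ r_n(m)=\sum_{q\mid m,\ q\leq B}P_q(m)\quad\text{for all $m\geq1$.} \]
Furthermore, $r_n(m)=(n+1)!!\,\big(m^h+\kappa(m)m^{h-1}\big)+O_n(m^{h-2})$, where
\[ \kappa(m)=-\frac{h(h+1)}{2}+h(h-1)(h+2)\,{\bf 1}_{2\mid m}+\frac{4h(h-1)}{3}\,{\bf 1}_{3\mid m}. \]
\end{theorem}

For a fixed degree, Koblitz and Ogus \cite{KO} showed that Hodge characters are rational linear combinations of the relations (\ref{dist}), but this gives no control over the length.  Aoki \cite[Theorem A]{A} determined the pairs $(m,n)$ for which all Hodge characters consist of pairs $(x,-x)$.  Such characters give the leading term in Theorem~\ref{rank}, for which we claim no novelty.  Lengths of Hodge characters have recently been studied by Miranda, Movasati, Rufino, and Villaflor \cite{MMRV}.  Pastrana and Villaflor \cite{PV} prove a finiteness theorem in each dimension for the special characters that occur on Klein hypersurfaces.  They point out that for Fermat varieties of dimension greater than $2$ it has been unclear how to define exceptional characters so that they are finite in number, and they refer to \cite[Conjecture~4.1]{MMRV} for a possible direction.  Theorem~\ref{main} solves this problem.  (We do not compare our definition with the formulation in \cite{MMRV}.)  By the Hodge conjecture for CM abelian varieties, proved in \cite{O}, and the inductive structure of Fermat varieties \cite{SK}, the number $r_n(m)$ is also the rank of the primitive algebraic classes.  Our proofs do not use this fact.

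Theorem~\ref{main}(b) has the shape of Laurent's theorem on torsion points of tori \cite{L}, and the principle behind it is the equidistribution of Galois orbits (Bilu \cite{Bi}).  Fourier analysis of sums of sawtooth functions has been applied to integral factorial ratios by Bell and Bober \cite{BB} and by Soundararajan \cite{So}.  Two observations make the present bound possible.  First, if a one-parameter family fails to be Hodge, then its first nonzero Fourier coefficient is, up to the factor $2\pi\sqrt{-1}$, an algebraic integer.  The failure is therefore detected by a single exponential of frequency at most $N$ in a single coordinate (Section~2).  Second, this test only sees relations between two entries with coefficients of size $O(N^5)$ (Section~3).  Any deformation preserving those relations thus preserves (\ref{hodge}), which leads to Theorem~\ref{main} in Section~4.  Theorem~\ref{rank} is proved in Sections~5 and~6.  In Section~8 we apply the results to Delsarte hypersurfaces.

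{\bf Example.}  For surfaces, Theorem~\ref{rank} gives the known expansion
\[ r_2(m)=3m^2+(-9+24\cdot{\bf 1}_{2\mid m}+8\cdot{\bf 1}_{3\mid m})\,m+O(1). \]
For fourfolds it gives
\[ r_4(m)=15m^3+(-90+450\cdot{\bf 1}_{2\mid m}+120\cdot{\bf 1}_{3\mid m})\,m^2+O(m). \]
Of the $450$ two-parameter families that appear in even degree, $360$ are obtained by adjoining a pair $(y,-y)$ to one of the first two characters in (\ref{standard}).  The other $90$ are the permutations of $(x,x+\frac12,-2x,y,y+\frac12,-2y)$.

\section{One-parameter families}

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$.  Every function of $t\in\widehat{\Z}^\times$ that we consider factors through some $(\Z/m\Z)^\times$, and we denote its average by $\E_t$.

In this section we fix a nonempty finite set $I$, elements $a_i\in\T$, and nonzero integers $d_i$ for $i\in I$.  Let $\epsilon_i$ be the sign of $d_i$ and put
\[ F_t(y)=\sum_{i\in I}\psi(ta_i+d_iy)\quad\text{for $y\in\R/\Z$.} \]
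The Fourier series of $\psi$ is $-\sum_{l\neq0}e(lx)/(2\pi\sqrt{-1}\,l)$.  So $F_t$ has mean zero, and for $\nu\geq1$ we have
\begin{equation}\label{cnu}
\int_0^1F_t(y)e(-\nu y)\,dy=-\frac{c_\nu(t)}{2\pi\sqrt{-1}},\quad\text{where}\quad c_\nu(t)=\sum_{i:\,d_i\mid\nu}\frac{d_i}{\nu}\,e\Big(\frac{\nu}{d_i}\,ta_i\Big).
\end{equation}
The $c_\nu(t)$ are the Galois conjugates of the cyclotomic number $c_\nu:=c_\nu(1)$.  Define
\[ Q(z)=\prod_{i\in I}\big(1-e(\epsilon_ia_i)z^{|d_i|}\big)^{\epsilon_i}. \]
This is a power series with constant term $1$ whose coefficients are algebraic integers.  Expanding the logarithm of each factor gives
\begin{equation}\label{logQ}
\log Q(z)=-\sum_{\nu\geq1}c_\nu z^\nu.
\end{equation}

\begin{lemma}\label{Qone}
The tuple $(a_i+d_iy)_{i\in I}$ is a Hodge character for all $y\in\T$ if and only if $Q=1$.
\end{lemma}

\begin{proof}
If all these tuples are Hodge, then $F_1$ vanishes on the dense set $\T$.  It is continuous outside a finite set, so all $c_\nu$ vanish and $Q=1$ by (\ref{logQ}).

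Conversely, suppose that $Q=1$.  Then all $c_\nu(t)$ vanish, so the real function $F_t$ is zero almost everywhere.  It is piecewise linear, and its value at every point is the mean of its one-sided limits.  Hence $F_t=0$ everywhere, and $\sum_i\psi(t(a_i+d_iy))=F_t(ty)=0$ for $y\in\T$.
\end{proof}

Let $S$ be the subgroup of the free abelian group $\Z[\T]$ generated by the elements $[x]+[-x]$ and $[x]-\sum_{Dw=x}[w]$, for $x\in\T$ and $D\geq1$.

\begin{corollary}\label{std}
If $(a_i)_{i\in I}$ is movable, then $\sum_{i\in I}[a_i]\in S$.
\end{corollary}

\begin{proof}
Choose the $d_i$ so that $Q=1$.  Modulo $S$ we have
\[ \sum_{i\in I}[a_i]\equiv\sum_{i\in I}\epsilon_i[\epsilon_ia_i]\equiv\sum_{i\in I}\epsilon_i\sum_{|d_i|w=\epsilon_ia_i}[w]. \]
Since $1-e(b)z^D=\prod_{Dw=b}(1-e(w)z)$, the coefficient of $[w]$ on the right is the order of $Q$ at $z=e(-w)$, which is zero.
\end{proof}

The point of the next result is that its bounds depend neither on the $d_i$ nor on the level.

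\begin{proposition}\label{test}
If $Q\neq1$, there exist $j\in I$ and an integer $k$ with $1\leq|k|\leq|I|$ such that
\[ \bigg|\E_t\int_0^1F_t(y)\,e\big(-k(ta_j+d_jy)\big)\,dy\bigg|\geq\frac{1}{2\pi|I|}. \]
\end{proposition}

\begin{proof}
Let $\nu$ be the least index with $c_\nu\neq0$.  By (\ref{logQ}) we have $Q=1-c_\nu z^\nu+\cdots$, so $c_\nu$ is a nonzero algebraic integer.  Its norm has absolute value at least $1$, and the inequality of arithmetic and geometric means gives
\[ \sigma:=\Big(\E_t|c_\nu(t)|^2\Big)^{1/2}\geq1. \]
For $d_j\mid\nu$ put $k_j=\nu/d_j$ and $\tau_j=\E_t c_\nu(t)e(-k_jta_j)$.  Expanding $\overline{c_\nu(t)}$ by (\ref{cnu}) gives
\[ \sigma^2=\sum_{j:\,d_j\mid\nu}\frac{\tau_j}{k_j}. \]
Hence some $j$ satisfies $|\tau_j|\geq|k_j|\sigma^2/|I|\geq1/|I|$.  The Cauchy--Schwarz inequality gives $|\tau_j|\leq\sigma$, so $|k_j|\leq|I|/\sigma\leq|I|$.  Take $k=k_j$.  By (\ref{cnu}), the average to be estimated equals $-\tau_j/(2\pi\sqrt{-1})$.
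\end{proof}

\section{Averages over Galois orbits}

We now compare the average in Proposition~\ref{test} with the corresponding average at $y=0$.  All implied constants in this section are absolute and effective.

Let $\omega(q)$ be the number of distinct primes dividing $q$.  We have
\begin{equation}\label{phi}
2^{\omega(q)}/\varphi(q)\ll q^{-4/5}.
\end{equation}
Indeed, $q^{4/5}2^{\omega(q)}/\varphi(q)$ is the product of the numbers $2p^{1-r/5}/(p-1)$ over $p^r\,\|\,q$, and these are at most $4$ for all $p$ and at most $1$ for large $p$.  If $x\in\T$ has order $q$, then the sum of the primitive $q$-th roots of unity is $\mu(q)$, so
\begin{equation}\label{rho}
\rho(x):=\E_te(tx)=\frac{\mu(q)}{\varphi(q)}\ll q^{-4/5}.
\end{equation}
For an integer $K\geq1$ put
\[ \psi_K(x)=-\sum_{0<|l|\leq K}\frac{e(lx)}{2\pi\sqrt{-1}\,l}. \]

\begin{lemma}\label{tail}
Uniformly in $a\in\T$, we have
\[ \E_t|\psi(ta)-\psi_K(ta)|\ll K^{-4/5}\quad\text{and}\quad\int_0^1|\psi(x)-\psi_K(x)|\,dx\ll K^{-4/5}. \]
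\end{lemma}

\begin{proof}
Since $\psi(0)=\psi_K(0)=0$, we may assume that $a$ has order $q\geq2$.  Let $\|x\|$ be the distance from $x$ to the nearest integer and let $P(\delta)$ be the proportion of $t$ with $\|ta\|\leq\delta$.  If $\delta<1/q$, then $P(\delta)=0$.  By inclusion-exclusion, at most $\delta\varphi(q)+2^{\omega(q)}$ integers in $[1,\delta q]$ are prime to $q$.  So for $1/q\leq\delta\leq1$, Equation~(\ref{phi}) gives
\[ P(\delta)\leq2\delta+2^{\omega(q)+1}/\varphi(q)\ll\delta+q^{-4/5}\ll\delta^{4/5}. \]
Thus $P(\delta)\ll\delta^{4/5}$ for all $\delta>0$.  We now use the classical estimate
\[ |\psi(x)-\psi_K(x)|\ll\min\big(1,(K\|x\|)^{-1}\big) \]
(see \cite[Lemma D.1]{MV}).  Splitting according to the size of $\|ta\|$ gives
\[ \E_t|\psi(ta)-\psi_K(ta)|\ll\sum_{r\geq0}2^{-r}P(2^r/K)\ll K^{-4/5}. \]
The same argument applies to the integral, because the set $\|x\|\leq\delta$ has measure $O(\delta^{4/5})$.
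\end{proof}

Fix $N\geq1$ and an integer $K\geq N^2$, and put $R=K^2$.  Call a vector ${\bf v}\in\Z^N$ {\it short\/} if it has at most two nonzero entries and these have absolute value at most $R$.

\begin{proposition}\label{compare}
There is an effective absolute constant $C_1\geq1$ with the following property.  Let $\alpha\in\T^N$ and ${\bf d}\in\Z^N$ be such that every short ${\bf v}$ with ${\bf v}\cdot\alpha=0$ satisfies ${\bf v}\cdot{\bf d}=0$.  Let $d_j\neq0$ and $1\leq|k|\leq N$.  For $i=1,\dots,N$ put
\begin{align*}
A_i&=\E_t\psi(ta_i)\,e(-kta_j),\\
A_i'&=\E_t\int_0^1\psi(ta_i+d_iy)\,e\big(-k(ta_j+d_jy)\big)\,dy.
\end{align*}
Then $|A_i-A_i'|\leq C_1K^{-4/5}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tail}, replacing $\psi$ by $\psi_K$ changes $A_i$ and $A_i'$ by $O(K^{-4/5})$.  Let ${\bf e}_1,\dots,{\bf e}_N$ be the standard basis of $\Z^N$ and put ${\bf v}_l=l{\bf e}_i-k{\bf e}_j$.  After the replacement, $A_i$ becomes
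\[ -\sum_{0<|l|\leq K}\frac{\rho({\bf v}_l\cdot\alpha)}{2\pi\sqrt{-1}\,l}, \]
and $A_i'$ becomes the same sum restricted to those $l$ with ${\bf v}_l\cdot{\bf d}=0$.

Suppose that ${\bf v}_l\cdot{\bf d}\neq0$ and let $q$ be the order of ${\bf v}_l\cdot\alpha$.  The vector $q{\bf v}_l$ annihilates $\alpha$ but not ${\bf d}$, so it is not short.  Hence $q(|l|+N)>R$.  By (\ref{rho}), the difference of the two sums is
\[ \ll\sum_{l=1}^K\frac1l\bigg(\frac{l+N}{R}\bigg)^{4/5}\ll\frac{K^{4/5}+N^{4/5}\log(2K)}{R^{4/5}}\ll K^{-4/5}, \]
where the last step uses $N\leq K^{1/2}$ and $R=K^2$.
\end{proof}

\section{Short relations}

From now on $K$ is the least integer with $K\geq(7C_1N^2)^{5/4}$.  Then $K\geq N^2$ and
\begin{equation}\label{choice}
C_1NK^{-4/5}\leq\frac1{7N}<\frac{1}{2\pi N}.
\end{equation}
Choose the absolute constant $C$ so that $2R\leq(CN)^5$ for all $N$.  Thus $(2R)^N\leq B$.

Let $\Lambda\subseteq\Z^N$ be a subgroup generated by short vectors.  Put
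\[ W=\{{\bf w}\in\Z^N\mid\Lambda\cdot{\bf w}=0\},\qquad\Lambda^\perp=\{\beta\in\T^N\mid\Lambda\cdot\beta=0\}. \]
Since $W$ is a direct summand of $\Z^N$, we may regard $W\otimes\T$ as a subgroup of $\Lambda^\perp$.  Its cosets in $\Lambda^\perp$ will be called the {\it cells\/} of $\Lambda$, and the rank of $W$ is their {\it dimension}.

Form a graph on $\{1,\dots,N\}$ by joining $i\neq j$ whenever some short ${\bf v}\in\Lambda$ has $v_iv_j\neq0$.  Every short vector of $\Lambda$ is supported in one connected component, so $W=\bigoplus_IW_I$, where $I$ runs over the components and $W_I$ consists of the elements of $W$ supported in $I$.  For ${\bf w}\in W$, an edge joining $i$ and $j$ forces $w_j$ to be a fixed nonzero rational multiple of $w_i$.  So either $W_I=0$, or $W_I$ is generated by a vector ${\bf d}_I$ whose support is all of $I$.  In the latter case we call $I$ {\it free}.

\begin{lemma}\label{cells}
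Every cell has the form $(\ref{family})$, with the bounds stated in Theorem~$\ref{main}$.  The total number of cells, for all $\Lambda$, is at most $\big(N(2R+1)\big)^{2N}B$.
\end{lemma}

\begin{proof}
Choose linearly independent short vectors ${\bf v}_1,\dots,{\bf v}_r\in\Lambda$ that span $\Lambda\otimes\Q$.  The group they generate has the same $W$, and its cells include those of $\Lambda$.  So we may assume that they generate $\Lambda$.  Write $\Z^N/\Lambda\cong\Z^{N-r}\oplus\Phi$ with $\Phi$ finite.  The order of $\Phi$ is the greatest common divisor of the maximal minors of the matrix with rows ${\bf v}_1,\dots,{\bf v}_r$, so $|\Phi|\leq(2R)^r\leq B$ by Hadamard's inequality.  We have
\[ \Lambda^\perp={\rm Hom}(\Z^N/\Lambda,\T)\cong(W\otimes\T)\oplus{\rm Hom}(\Phi,\T). \]
Hence there are $|\Phi|$ cells, and each contains a point $\gamma$ killed by $|\Phi|$.

For a free component $I$, the vector ${\bf d}_I$ is a primitive solution of $|I|-1$ independent equations with short coefficient vectors.  By Cramer's rule and Hadamard's inequality its entries have absolute value at most $(2R)^{|I|-1}\leq B$.  Finally, there are at most $N^2(2R+1)^2$ short vectors, and $\Lambda$ is generated by at most $N$ of them.
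\end{proof}

For $\alpha\in\T^N$, let $\Lambda(\alpha)$ be the group generated by all short ${\bf v}$ with ${\bf v}\cdot\alpha=0$, and let $Y(\alpha)$ be the cell of $\Lambda(\alpha)$ that contains $\alpha$.

\begin{proposition}\label{deform}
Let $\alpha$ be a Hodge character.  \\
{\bf (a)} If $I$ is a free component for $\Lambda(\alpha)$ and ${\bf d}={\bf d}_I$, then $(a_i+d_iy)_{i\in I}$ is a Hodge character for all $y\in\T$. \\
{\bf (b)} Every element of $Y(\alpha)$ is a Hodge character.
\end{proposition}

\begin{proof}
Suppose that (a) fails for $I$.  Then $Q\neq1$ by Lemma~\ref{Qone}, so we may choose $j\in I$ and $k$ as in Proposition~\ref{test}.  Since ${\bf d}\in W$, Proposition~\ref{compare} applies to $\alpha$, ${\bf d}$, $j$, and $k$.  Equation (\ref{hodge}) gives $\sum_{i=1}^NA_i=0$.  For $i\notin I$ we have $d_i=0$, and therefore $A_i'=0$ because $kd_j\neq0$.  It follows that
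\[ \frac{1}{2\pi N}\leq\bigg|\sum_{i\in I}A_i'\bigg|=\bigg|\sum_{i=1}^N(A_i'-A_i)\bigg|\leq C_1NK^{-4/5}, \]
contradicting (\ref{choice}).  This proves (a).

An element of $Y(\alpha)$ has the form $\alpha+\sum_Iy_I{\bf d}_I$, the sum being over the free components.  By (a), each free component contributes zero to the sum (\ref{hodge}), both for this element and for $\alpha$.  The remaining entries are the same as those of $\alpha$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Proposition~\ref{deform}(b), the set of Hodge characters is the union of the cells $Y(\alpha)$ with $\alpha$ Hodge.  Part (b) now follows from Lemma~\ref{cells}.  If $\alpha$ is exceptional, then $\Lambda(\alpha)$ has no free component by Proposition~\ref{deform}(a).  So $Y(\alpha)=\{\alpha\}$, and Lemma~\ref{cells} shows that $\alpha$ has level at most $B$.
\end{proof}

\section{The rank of the Hodge classes}

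Let $N=n+2=2h$ and let ${\mathcal H}\subseteq\T^N$ be the set of Hodge characters with nonzero entries.  This section and the next contain the proof of Theorem~\ref{rank}.

\begin{proposition}\label{indicator}
There are finitely many cells $Y$ and integers $c_Y$ such that
\[ {\bf 1}_{\mathcal H}=\sum_Yc_Y{\bf 1}_Y. \]
\end{proposition}

\begin{proof}
Let $Y$ and $Y'$ be cells of $\Lambda$ and $\Lambda'$.  Their intersection lies in $(\Lambda+\Lambda')^\perp$ and is stable under translation by $(W\cap W')\otimes\T$.  It is therefore a finite disjoint union of cells of $\Lambda+\Lambda'$.  Each set $\{a_i=0\}$ is a cell, with $\Lambda=\Z{\bf e}_i$.  By Proposition~\ref{deform}(b), the set ${\mathcal H}$ is a finite union of cells with the sets $\{a_i=0\}$ removed.  The assertion follows by inclusion-exclusion.
\end{proof}

Let $Y=\gamma+W\otimes\T$ be a cell and let $q(Y)$ be the order of $\gamma$ modulo $W\otimes\T$.  Lemma~\ref{cells} gives $q(Y)\leq B$.  Since $W\otimes\T$ is divisible and isomorphic to $\T^{\dim Y}$, we have
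\begin{equation}\label{count}
\#\{\beta\in Y\mid m\beta=0\}=\begin{cases}m^{\dim Y}&\text{if $q(Y)\mid m$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Proposition~\ref{indicator} now implies the first assertion of Theorem~\ref{rank}, with
\[ P_q(X)=\sum_{q(Y)=q}c_YX^{\dim Y}. \]

\section{The first two terms}

By (\ref{count}), to find $r_n(m)$ up to $O_n(m^{h-2})$ we need only the cells $Y(\alpha)$, $\alpha\in{\mathcal H}$, of dimension at least $h-1$.  Suppose that $\Lambda(\alpha)$ has free components $I_1,\dots,I_s$ and that $N_0$ indices lie outside them.  Then $\dim Y(\alpha)=s$ and
\begin{equation}\label{defect}
h-s=\frac{N_0}{2}+\sum_{l=1}^s\bigg(\frac{|I_l|}{2}-1\bigg).
\end{equation}
Each free component satisfies $Q=1$.  This is impossible when $|I|=1$, and when $I=\{i,j\}$ it forces $d_j=-d_i$ and $a_j=-a_i$.

For a partition of $\{1,\dots,N\}$ into pairs, call the set defined by $a_i+a_j=0$ for every pair $\{i,j\}$ a {\it matching cell}.  There are $(N-1)!!$ of these.  They consist of Hodge characters, and by (\ref{defect}) they are the only possible cells $Y(\alpha)$ of dimension at least $h$.  Each contains $(m-1)^h$ points with nonzero entries that are killed by $m$.  Two of them meet in dimension $h-1$ exactly when the partitions differ on only four indices, and on those indices the intersection has the form $(x,x,-x,-x)$ up to order.  Each such intersection lies in exactly two matching cells, and the number of these intersections is $3\binom N4(N-5)!!$.  (We put $(-1)!!=1$.)  We have
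\begin{equation}\label{binom}
\binom N4(N-5)!!=(N-1)!!\,\frac{h(h-1)}{6}.
\end{equation}
So the contribution of the union of the matching cells to $r_n(m)$ is
\begin{equation}\label{matching}
(N-1)!!\bigg(m^h-\frac{h(h+1)}{2}m^{h-1}\bigg)+O_n(m^{h-2}).
\end{equation}

Now let $s=h-1$ and suppose that $Y(\alpha)$ lies in no matching cell.  The $N_0$ constant entries form a Hodge character.  If $N_0=2$ they have the form $(a,-a)$ and all free components are pairs, which we have excluded.  If $N_0=1$ the constant entry is $\frac12$.

We identify the free components of size $3$ and $4$ from Aoki's theorem for surfaces, recalled in Section~1.  Such a component, with $\frac12$ adjoined when the size is $3$, gives a one-parameter family of Hodge characters of length $4$.  All but finitely many of its members are decomposable or standard, so the whole family lies in one family of decomposable or standard characters.  For size $3$ the three moving entries must then be $(x,x+\frac12,-2x)$ up to order.  For size $4$ the decomposable case is excluded, and so is the first family in (\ref{standard}), which has a constant entry.

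By (\ref{defect}), the cell $Y(\alpha)$ therefore consists of one of the following blocks together with pairs $(z,-z)$ having independent parameters.  The second column gives the number of distinct cells obtained by permuting the entries of the block.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{block}&\text{number}&q(Y)\\ \hline
(x,x+\frac12,-2x,\frac12)&24/2=12&2\\
(x,x+\frac12,2x+\frac12,-4x)&24/2=12&2\\
(x,x+\frac13,x+\frac23,-3x)&24/3=8&3\\
(x,x+\frac12,-2x,y,y+\frac12,-2y)&720/8=90&2
\end{array} \]
Conversely, all these cells consist of Hodge characters by (\ref{dist}).  They have dimension $h-1$, and they meet each other, the matching cells, and the sets $\{a_i=0\}$ in smaller dimension.  So each contributes $m^{h-1}+O_n(m^{h-2})$ when $q(Y)\mid m$.

The number of ways to place a block of size $4$ and pair the remaining indices is (\ref{binom}).  For a block of size $6$, which requires $h\geq3$, it is
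\[ \binom N6(N-7)!!=(N-1)!!\,\frac{h(h-1)(h-2)}{90}. \]
The total contribution of these cells is thus
\[ (N-1)!!\,h(h-1)\Big((h+2)\,{\bf 1}_{2\mid m}+\tfrac43\,{\bf 1}_{3\mid m}\Big)m^{h-1}+O_n(m^{h-2}). \]
Adding (\ref{matching}) completes the proof of Theorem~\ref{rank}.

\section{Example}

We exhibit exceptional characters of exponentially large level.  Characters of the same telescoping kind occur in the tables of Pastrana and Villaflor \cite{PV}.  Let $N\geq4$ be even, put $k=N-1$ and $x=1/(2^k-1)$, and define
\[ \textstyle\alpha=(x+\frac12,\;2x+\frac12,\;\dots,\;2^{k-1}x+\frac12,\;\frac12). \]
For $N=4$ this is $(9,11,1,7)/14$.

\begin{proposition}\label{lower}
The tuple $\alpha$ is an exceptional Hodge character of level $2^N-2$.
\end{proposition}

\begin{proof}
The level is $2(2^k-1)$.  By (\ref{dist}) we have $\psi(y+\frac12)=\psi(2y)-\psi(y)$.  So the sum (\ref{hodge}) telescopes to $\psi(2^ktx)-\psi(tx)$, which is zero.

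By Zsigmondy's theorem \cite{Z} there is a prime $p$ modulo which $2$ has order exactly~$k$.  Since $k$ is odd, $p\geq2k+1>N$ and $-1$ is not a power of $2$ modulo $p$.  It follows that for any two indices $i\neq j$ the orders of $a_i+a_j$ and $a_i-a_j$ are divisible by $p$.

Suppose that a subtuple $(a_i)_{i\in I}$ is movable, and let $\nu$ be the least of the corresponding $|d_i|$.  By Lemma~\ref{Qone} and (\ref{logQ}),
\[ 0=c_\nu=\sum_{|d_i|=\nu}\epsilon_ie(\epsilon_ia_i). \]
Choose a minimal nonempty vanishing subsum.  It has at least two terms.  Mann's theorem \cite{M} says that in a minimal vanishing sum of at most $N$ roots of unity with nonzero rational coefficients, the ratio of any two of the roots has order dividing the product of the primes not exceeding $N$.  So $\epsilon_ia_i-\epsilon_ja_j$ has order prime to $p$ for some $i\neq j$, a contradiction.
\end{proof}

The entries of $\alpha$ are distinct, so permuting them gives $N!$ exceptional characters.  On the other hand, every exceptional character is a cell of dimension zero, and Lemma~\ref{cells} bounds the number of cells.  We obtain the following result.

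\begin{corollary}
For even $N\geq4$, the logarithm of the number of exceptional Hodge characters of length $N$ lies between two positive constant multiples of $N\log N$.
\end{corollary}

\section{Connection with Delsarte hypersurfaces}

Shioda \cite{S3} computes the Picard number of a Delsarte surface by counting Hodge characters in a finite group.  Our results reduce the corresponding count in any fixed dimension to a bounded number of linear problems.

Let $N=n+2$ with $n$ positive and even, and let ${\bf b}_1,\dots,{\bf b}_N\in\Z^{N-1}$ be affinely independent.  Let $Z\subseteq(\C^\times)^{N-1}$ be the hypersurface $\sum_ix^{{\bf b}_i}=0$, and let $r(Z)$ be the rank of the Hodge classes in the lowest weight part $W_nH^n(Z,\Q)$.  Define the finite group
\[ L=\bigg\{\alpha\in\T^N\;\bigg|\;\sum_{i=1}^Na_i=0,\ \sum_{i=1}^Na_i{\bf b}_i=0\bigg\}. \]

\begin{corollary}
With the cells $Y$ and integers $c_Y$ of Proposition~$\ref{indicator}$, which depend only on $n$, we have
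\[ r(Z)=\sum_Yc_Y\,|L\cap Y|. \]
In particular, for fixed $n$ the number $r(Z)$ can be computed in time polynomial in the number of digits of the exponents ${\bf b}_i$.
\end{corollary}

\begin{proof}
We follow Shioda's covering argument.  Choose $m$ with $mL=0$, and let $U\subseteq X^n_m$ be the open set where no coordinate vanishes.  Then $Z$ is the quotient of $U$ by the subgroup of $\mu_m^N/\mu_m$ on which all characters in $L$ are trivial.  The space $W_nH^n(U,\C)$ is the image of $H^n(X^n_m,\C)$.  The power of the hyperplane class restricts to zero on $U$.  Each $V(\alpha)$ injects, since every boundary component is fixed pointwise by a coordinate subgroup $\mu_m$, and that subgroup acts nontrivially on $V(\alpha)$.  Taking invariants shows that $W_nH^n(Z,\C)$ is the sum of the $V(\alpha)$ for which $\alpha\in L$ has nonzero entries.  Hence $r(Z)=|L\cap{\mathcal H}|$, and Proposition~\ref{indicator} gives the formula.

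Each $|L\cap Y|$ is the number of solutions in $\T^N$ of a system of at most $2N$ linear equations with integer coefficients.  It can be read off from a Smith normal form of that system.
\end{proof}

\end{document}
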